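\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pps}[thm]{Proposition}
\newtheorem{thml}{Theorem}
\renewcommand{\thethml}{\Alph{thml}}
\newtheorem{corl}[thml]{Corollary}
\theoremstyle{definition}
\newtheorem*{dfn}{Definition}
\newtheorem{qst}[thm]{Question}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cU}{\mathcal U}
\newcommand{\cH}{\mathcal H}
\newcommand{\X}{\mathfrak X}
\newcommand{\Bz}{\mathcal B_2^0}
\newcommand{\OS}{\mathcal O_S}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Parabolics over arbitrary rings]{Finite presentability of parabolics in elementary Chevalley--Demazure groups over arbitrary rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

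\begin{abstract}
For every commutative ring $R$ and every irreducible root system, we decide which standard parabolic subgroups of the universal elementary Chevalley--Demazure group over $R$ are finitely presented, in terms of the Levi factor and the Borel subgroup of $\SL_2(R)$. This removes the restrictions on the characteristic and the exception in type $G_2$ from a theorem of Santos Rego. It also covers rings, such as polynomial rings, over which the Borel subgroup is not finitely generated. As an application we classify the finitely presented $S$-arithmetic parabolics of Chevalley groups over global function fields, including the case of a single place.
\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a commutative ring with unity and let $\Phi$ be a reduced irreducible root system with base $\Delta$. Each $I\subsetneq\Delta$ defines a standard parabolic subgroup $\cP_I(R)=\cU_I(R)\rtimes\cL_I(R)$ of the universal elementary Chevalley--Demazure group $E_\Phi^{sc}(R)$. Santos Rego \cite{SR18} asked when $\cP_I(R)$ is finitely presented, and gave an answer for a class of rings with many units. We give an answer for all rings. Write $\Bz(R)$ for the group of upper triangular matrices in $\SL_2(R)$. In rough form, our result reads as follows.

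\begin{thml}
The group $\cP_I(R)$ is finitely presented precisely when its Levi factor is finitely presented and $\Bz(R)$ has a finiteness property that is read off from the Dynkin diagram.
\end{thml}
\setcounter{thml}{0}

\subsection{Generalities}
The Levi factor is a retract of $\cP_I(R)$. So is the \emph{extended Levi factor} of \cite{SR18}, which is generated by $\cL_I(R)$ and the root subgroups of those simple roots outside $I$ that have no neighbour in $I$. (For $I=\varnothing$ one adjoins a single simple root at a time, so there are several such factors.) By \cite[Theorem A]{SR18}, $\cP_I(R)$ is finitely presented if and only if its extended Levi factors are, provided that:
\begin{enumerate}
\item[(a)] all standard parabolics of $E_\Phi^{sc}(R)$ are finitely generated;
\item[(b)] $\Bz(R)$ is finitely presented, or the non-zero structure constants of $\Phi$ are units of $R$;
\item[(c)] $I$ is not a single long root in type $G_2$.
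\end{enumerate}
The author expects that (b) and (c) are unnecessary. Hypothesis (a) is a serious restriction as well. It forces $R$ to be a finitely generated $\Z[R^\times]$-module, and so excludes $\Z[t]$ and $\F_q[t]$. The sequel \cite{SR19} gives upper bounds on the finiteness length of many parabolics. We know of no later work that weakens (a)--(c).

\subsection{Block triangular matrices -- an example}
Consider the parabolic of $E_{A_{n-1}}^{sc}(R)$ with diagonal blocks of sizes $n_1,\dots,n_k$, and assume that its Levi factor is finitely presented. What else is needed depends only on $\min_i(n_i+n_{i+1})$. If this number is $2$, then $\Bz(R)$ has to be finitely presented. If it is $3$, then $\Bz(R)$ has to be finitely generated. If it is at least $4$, nothing else is needed. Over $\F_q[t]$, for instance, the block sizes $(4,1,4)$ give a finitely presented group and the sizes $(4,1,1,4)$ do not.

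\subsection{Main results}
In general, the role of $n_i+n_{i+1}-2$ is played by the following number.

\begin{dfn}
For $\beta\in\Delta\setminus I$, let $d(\beta)$ be the total number of nodes in those connected components of $I$ that are adjacent to $\beta$. Put $d(I)=\min_\beta d(\beta)$.
\end{dfn}

\begin{thml}[restated]\label{A}
Let $R$ be any commutative ring with unity and let $I\subsetneq\Delta$. Then $\cP_I(R)$ is finitely presented if and only if the following three conditions hold.
\begin{enumerate}
\item[(i)] $\cL_I(R)$ is finitely presented.
\item[(ii)] If $d(I)=0$, then $\Bz(R)$ is finitely presented.
\item[(iii)] If $d(I)=1$, then $\Bz(R)$ is finitely generated.
\end{enumerate}
\end{thml}

\begin{corl}\label{B}
Suppose that $\Bz(R)$ is finitely generated, as it is under \textup{(a)}, or that $d(I)\neq1$. Then $\cP_I(R)$ is finitely presented if and only if its extended Levi factors are.
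\end{corl}

Thus (b) and (c) can always be dropped, and (a) can be dropped whenever $d(I)\ne1$. For $d(I)=1$, Theorem \ref{A} is still a complete criterion, but we do not know whether (iii) follows from (i); see Section \ref{remarks}.

When $\Bz(R)$ is finitely generated, we use the torus to reduce the commutator relations to finitely many, as in \cite[Section 4]{SR18}. An induction on height then replaces the computations with structure constants. The main work is the case $d(I)\geq2$, where the torus may be finite. There we induct on degrees of polynomials, in the tradition of the finite presentations of Steinberg groups due to Rehmann--Soul\'e \cite{RS}, Splitthoff \cite{Spl} and Krsti\'c--McCool \cite{KM}; see also \cite{All}. Those presentations use the opposite of every root, and we do not invoke them. Our induction is ordered by a convex function, an idea modelled on Abels' contracting subgroups \cite{Abels} and on the Morse functions of Bux--K\"ohl--Witzel \cite{BKW}. The necessity of (iii) comes from a valuation and its tree, in the spirit of \cite{BS,BW}.

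\subsection{Application -- the arithmetic case}
Over global function fields, finite presentability was settled by Behr \cite{Behr} for reductive groups and by Bux \cite{Bux} for Borel subgroups. Parabolics are treated in \cite[Theorem C]{SR18} for $|S|>1$, with restrictions in characteristics $2$ and $3$. The case $|S|=1$ is raised in \cite[Section 6.5]{SR18}, where the answer for maximal parabolics of $\SL_n(\F_q[t])$ is announced. We obtain the full classification.

\begin{thml}\label{C}
Let $\OS$ be the ring of $S$-integers of a global function field, with $S$ finite and non-empty. Let $\mathbf P_I$ be a proper standard parabolic subgroup scheme of a universal Chevalley--Demazure group. Put $\mu=1$ if $d(I)=0$, and otherwise let $\mu$ be the least rank of a component of $I$. Then $\mathbf P_I(\OS)$ is finitely presented if and only if $\mu|S|\geq3$.
\end{thml}

\subsection{Structure of the paper}
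Section \ref{prelim} fixes notation. The conditions of Theorem \ref{A} are shown to be necessary in Section \ref{nec} and sufficient in Section \ref{suf}. Theorem \ref{C} is deduced in Section \ref{arith}, and Section \ref{remarks} discusses what remains open.

\section{Preliminaries}\label{prelim}

\subsection{Terminology}
We use the notation of \cite{Ste,SR18}. The root subgroups are $\X_\gamma=\{x_\gamma(r):r\in R\}$, and $\cH$ is the standard torus. Put $\Sigma=\Phi^+\setminus\Phi_I$. The $\X_\gamma$ with $\gamma\in\Sigma$ generate $\cU=\cU_I(R)$. The $\X_\alpha$ with $\alpha\in\Phi_I$ generate a group $E_I=E_I(R)$, and
\[
\cL=\cL_I(R)=E_I\cH,\qquad \cL/E_I\cong(R^\times)^{\Delta\setminus I},\qquad \cP=\cP_I(R)=\cU\rtimes\cL .
\]
Roots in $\Phi_I$ are called \emph{Levi roots}. For $\gamma\neq-\delta$ we have the commutator formula
\[
[x_\gamma(r),x_\delta(s)]=\prod_{i,j\geq1}x_{i\gamma+j\delta}(C_{ij}r^is^j),
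\]
where $C_{i1}=\pm1$ if $\delta+i\gamma$ is a root and $\delta-\gamma$ is not. Elements of the group generated by the positive root subgroups have a unique expression as ordered products of root elements.

\subsection{Finite generation and covers}

\begin{lem}\label{fg}
Suppose that $\cL$ is finitely generated.
\begin{enumerate}
\item The groups $R^\times$ and $\cH$ are finitely generated. If $I\neq\varnothing$, then $R$ is a finitely generated ring.
\item For any root $\gamma$, if one of $\X_\gamma\rtimes\cH$, $R\rtimes\gamma(\cH)$ and $\Bz(R)$ is finitely generated (respectively, finitely presented), then all three are. They are finitely generated if and only if $R$ is a finitely generated $\Z[R^\times]$-module.
\end{enumerate}
\end{lem}

\begin{proof}
The group $\cL$ maps onto $R^\times$. In a faithful representation, $r$ is an integral polynomial in the entries of $x_\alpha(r)$. So the entries of finitely many generators of $\cL$ and of their inverses generate $R$ if $I\neq\varnothing$. For (2), note that $\gamma(\cH)$ contains all squares of units. Modulo finitely generated central subgroups, the three groups therefore have finite index in $R\rtimes R^\times$.
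\end{proof}

A \emph{cover} of $\cP$ is a quotient of $\cL*F$ by finitely many relators, where $F$ is free of finite rank, together with an epimorphism $\pi$ onto $\cP$ that is the identity on $\cL$. If $\cL$ is finitely presented and $\pi$ is injective for some cover, then $\cP$ is finitely presented.

\section{Retracts and necessary conditions}\label{nec}

Retracts of finitely presented groups are finitely presented, so (i) is necessary. We turn to (ii) and (iii).

\begin{pps}\label{d0}
Let $d(\beta)=0$. If $\cP$, or the extended Levi factor containing $\X_\beta$, is finitely presented, then so is $\Bz(R)$.
\end{pps}

\begin{proof}
Killing the $\X_\gamma$ with $\gamma\in\Sigma\setminus\{\beta\}$ retracts either group onto $\X_\beta\rtimes\cL$. The subgroup $E_I$ centralizes $\X_\beta$. It is finitely normally generated in $\cL$, because $\cL/E_I$ is finitely presented. So $\X_\beta\rtimes(\cL/E_I)$ is finitely presented. Its quotient by a finitely generated central subgroup is $R\rtimes\beta(\cH)$, and Lemma \ref{fg} applies.
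\end{proof}

\begin{pps}\label{d1}
Let $d(\beta)=1$. If $\cP$ is finitely presented, then $\Bz(R)$ is finitely generated.
\end{pps}

\begin{proof}
Suppose not. By Lemma \ref{fg}, the finitely generated ring $R$ is not integral over the subring generated by its units. The same is then true modulo some minimal prime $\mathfrak p$. Let $D$ be the image of that subring in $R/\mathfrak p$, let $r\in R/\mathfrak p$ be non-integral over $D$, and let $K$ be the fraction field of $R/\mathfrak p$. The element $1/r$ is not a unit of the Noetherian domain $D[1/r]$. A Noetherian local domain that is not a field is dominated by a discrete valuation ring of any finitely generated extension of its fraction field \cite[7.1.7]{EGA}. Hence there is a discrete valuation $v$ on $K$ with $v(r)<0$ that vanishes on $R^\times$. Let $O$ be its valuation ring and $\varpi$ a uniformizer.

Let $\alpha\in I$ be the neighbour of $\beta$, and let $\beta,\beta+\alpha,\dots,\beta+q\alpha$ be the $\alpha$-string through $\beta$. Factoring out the other root subgroups of $\cU$ gives an $\cL$-module $R^{q+1}$. Extending scalars, we get an equivariant homomorphism $\varphi\colon\cU\to W=K^{q+1}$. Put $w=\varphi(x_\beta(1))$.

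Through the root $\alpha$, the group $\cL$ acts on the tree $T$ of $\SL_2(K)$ \cite{Serre}. Let $o=o_0,o_1,\dots$ be the standard ray, so that $x_\alpha(f)$ fixes $o_j$ if and only if $v(f)\geq-j$. Put $e_n=\{o_{2n},o_{2n+1}\}=h_\alpha(\varpi^{-n})e_0$. The image of $\cL$ in $\mathrm{GL}(W)\times\mathrm{Aut}(T)$ lies in the group $G$ generated by $\SL_2(K)$ and $\cH$. Since $v(R^\times)=0$, the torus $\cH$ fixes $e_0$ and $O^{q+1}$. So $\Lambda_{ge_0}=gO^{q+1}$, for $g\in G$, defines an equivariant family of lattices indexed by the edges of $T$. We have
\begin{equation}\label{long}
\Lambda_{e_n}\cap Kw=\varpi^{nq}Ow .
\end{equation}

Finite chains on $T$ with coefficients in $W$ form an exact sequence
\[
0\to C_1\xrightarrow{\partial}C_0\to W\to0.
\]
Let $B_k\leq C_1$ consist of the chains whose coefficient on each edge $e$ lies in $\varpi^{-k}\Lambda_e$, and put $M_k=C_0/\partial B_k$. Then $W\rtimes\cL$ is the direct limit of the groups $M_k\rtimes\cL$. As $\cP$ is finitely presented and $\cL$ is finitely generated, $\varphi$ lifts to an equivariant homomorphism $\varphi_k\colon\cU\to M_k$ for some $k$. After increasing $k$, we may assume that $\varphi_k(x_\beta(1))$ is the class of $o\otimes w$.

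The kernel $Q=C_1/B_k$ of $M_k\to W$ has no non-zero $\X_\alpha$-fixed element, because its elements have finite support and $\X_\alpha$ has unbounded orbits on $T$. On the other hand, $\X_\alpha$ acts nilpotently on $\varphi_k(\cU)$. Hence $\varphi_k(\cU)\cap Q=0$.

Choose $n$ with $nq>k$, and choose $f_0,\dots,f_q\in R$ lifting $r^N,\dots,r^{N+q}$, where $N>2n+1$. The operator $\theta=\prod_i(x_\alpha(f_i)-1)$ annihilates $W$. So the class of $\theta(o\otimes w)$ lies in $\varphi_k(\cU)\cap Q$, and $\theta(o\otimes w)=\partial c$ with $c\in B_k$. Apart from the term $\pm o\otimes w$, this $0$-chain is supported on vertices $x_\alpha(f)o$ with $v(f)\leq-N$. The edge $e_n$ separates all of these from $o$. Thus $c$ has coefficient $\pm w$ on $e_n$, which contradicts \eqref{long}.
\end{proof}

\section{Proof of the main result}\label{suf}

Assume (i)--(iii). If $d(I)\leq1$, then $\Bz(R)$ is finitely generated, and this case is treated in Section \ref{torus}. The remaining subsections treat $d(I)\geq2$.

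\subsection{Proof of Theorem \ref{A} when $\Bz(R)$ is finitely generated}\label{torus}
Each $\X_\gamma$ is a finitely generated, hence finitely presented, module over the Noetherian ring $\Z[\cH]$. Take a cover that contains lifts of finitely many module generators of $\X_\gamma$ for each $\gamma\in\Sigma$. The $\cH$-conjugates of these lifts and of their inverses are the \emph{generators} of a subgroup $Y_\gamma$. For Levi roots put $Y_\alpha=\X_\alpha$, with generators chosen in the same way. Each of the following properties can be enforced by finitely many relators.
\begin{enumerate}
\item The kernel of $\gamma$ in $\cH$ centralizes $Y_\gamma$, and $\pi$ identifies the abelianization of $Y_\gamma$ with $\X_\gamma$.
\item For $\gamma\neq\pm\delta$, the commutator of a generator of $Y_\gamma$ and a generator of $Y_\delta$ lies in $\langle Y_{i\gamma+j\delta}:i,j\geq1\rangle$. Indeed, $(\gamma,\delta)(\cH)$ has finite index in $R^\times\times R^\times$, so by (1) there are only finitely many $\cH$-orbits of such pairs of generators.
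\item If $\gamma\in\Sigma$ is not simple, then $Y_\gamma\leq\langle Y_\rho:\rho\in\Phi^+\setminus\{\gamma\}\rangle$. To see that this is true in $\cP$, take a simple root $\alpha$ with $\gamma-\alpha\in\Phi$, and let $\sigma$ be the lowest root of the $\alpha$-string through $\gamma$. Then $x_\gamma(\pm r)$ is a factor of $[x_\alpha(1),x_\sigma(r)]$.
\item If $\beta\in\Delta\setminus I$ is adjacent to $\alpha\in I$, then the Weyl element $w_\alpha\in\cL$ conjugates $Y_\beta$ into $Y_{s_\alpha\beta}$. If $d(\beta)=0$, then $Y_\beta$ is abelian. Here we use that $\X_\beta\rtimes\cH$ is finitely presented, by (ii).
\end{enumerate}

Let $Y^{k}$ be generated by the $Y_\rho$ with $\rho$ of height at least $k\geq1$. We show by descending induction that $\pi$ is injective on $Y^k$. Suppose that it is injective on $Y^{k+1}$, and let $\gamma\in\Sigma$ have height $k$. By (2), $Y^{k+1}$ is normal in $Y^1$, and modulo $Y^{k+1}$ the group $Y_\gamma$ commutes with $Y_\rho$ for every positive $\rho\neq\gamma$. If $k\geq2$, then (3) gives $[Y_\gamma,Y_\gamma]\leq Y^{k+1}\cap\ker\pi=1$. If $k=1$, then $Y_\gamma$ is abelian by (4) and the earlier steps. In both cases $Y_\gamma\cong\X_\gamma$ by (1). So $Y^k/Y^{k+1}$ is a quotient of the product of the root subgroups of height $k$, and $\pi$ is injective on $Y^k$.

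In particular, $\pi$ maps $Y=\langle Y_\gamma:\gamma\in\Sigma\rangle$ isomorphically onto $\cU$. By (2), $\cL$ normalizes $Y$. Hence $\pi$ is injective on the cover $Y\cL$. \qed

\subsection{Letters and splittings}\label{letters}
From now on $d(I)\geq2$. So $\Phi$ has rank at least $3$, and $G_2$ does not occur. We work over $A=\Z[t_1,\dots,t_n]$, with $n\geq1$, and return to $R$ in Section \ref{descent}.

A \emph{letter} is a pair $a=(\gamma,m)$ of a root $\gamma\in\Sigma\cup\Phi_I$ and a monomial $m$. Put $x_a=x_\gamma(m)$. If $b=(\delta,m')$ and $i\gamma+j\delta$ is a root, then $ia+jb$ denotes the letter $(i\gamma+j\delta,m^im'^j)$. A set of letters is \emph{closed} if its roots lie in an open half-space and it contains every letter $ia+jb$, $i,j\geq1$, formed from its members.

Suppose we are given a homomorphism $\pi$ from some group to $\cP_I(A)$, and lifts $y_a$ of the $x_a$. A set $N$ of letters is \emph{faithful} if $\pi$ is injective on $Y_N=\langle y_a:a\in N\rangle$. A pair $\{a,b\}$ with non-opposite roots \emph{holds} if the set of all letters $ia+jb$, $i,j\geq0$, is faithful. Collecting words into ordered products gives the following facts about a closed set $N$, which we use without further comment.
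\begin{itemize}
\item $N$ is faithful if and only if its $y_a$ satisfy the commutator formulae, and this happens if and only if all pairs in $N$ hold.
\item Suppose that for each $d\in N$ the pair $\{a,d\}$ holds and all letters $ia+jd$ with $j\geq1$ lie in $N$. Then $y_a$ normalizes $Y_N$.
\item If $N$ is faithful, $N\cup\{c\}$ is closed and $y_c$ normalizes $Y_N$, then $N\cup\{c\}$ is faithful.
\end{itemize}

Given a positive system $\Phi^+$, we say that $\gamma$ \emph{splits} in a plane $\Pi$ if it is a non-simple root of $\Phi^+\cap\Pi$. The base $\{\rho,\sigma\}$ of $\Phi^+\cap\Pi$ then has type $A_2$ or $B_2$, and we may write $\gamma=i\rho+\sigma$ with $i\in\{1,2\}$. A \emph{splitting} of a letter $c$ with root $\gamma$ is a pair of letters $a,b$ with roots $\rho,\sigma$ such that $c=ia+b$. The commutator $[x_a,x_b]$ equals $x_c^{\pm1}$, multiplied in type $B_2$ by $x_{c'}^{\pm1}$ for one further letter $c'$. Solving this relation expresses $x_c$ as a word in $x_a,x_b,x_{c'}$. We write $y(a,b)$ for the same word in $y_a,y_b,y_{c'}$. The relation may be written with its factors in any order. If $\{a,b\}$ holds, then $y(a,b)=y_c$.

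\begin{lem}\label{other}
Let $\gamma$ be a non-simple positive root, and let $\Pi\ni\gamma$ be a plane that is not spanned by two simple roots. Then $\gamma$ splits in a plane other than $\Pi$.
\end{lem}

\begin{proof}
It suffices to write $\gamma$ as a positive combination of two independent positive roots that are not both in $\Pi$. Take a simple root $\alpha$ with $\ip\gamma\alpha>0$. Then $\gamma$ is a positive combination of $\alpha$ and $\gamma'=s_\alpha\gamma$, so we may assume that $\alpha\in\Pi$. Then $\gamma'\in\Pi$ is not simple. Take a simple root $\alpha'$ with $\ip{\gamma'}{\alpha'}>0$. As $\ip{\gamma'}\alpha<0$, we have $\alpha'\neq\alpha$, and therefore $\alpha'\notin\Pi$. In particular $s_{\alpha'}\gamma'\neq\alpha$. So $s_\alpha\alpha'\notin\Pi$ and $s_\alpha s_{\alpha'}\gamma'$ are positive roots, and $\gamma$ is a positive combination of them.
\end{proof}

\begin{lem}\label{outside}
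Let $a,b$ be a splitting of $c$, and let $d$ be a letter whose root lies outside their plane. Let $N$ be the set of all letters $ia+jb+kd$ with $i,j\geq0$ and $k\geq1$. Suppose that every pair with one letter in $N$ and the other in $N\cup\{a,b,c'\}$ holds. Then $\{c,d\}$ holds when $y(a,b)$ is taken as the lift of $x_c$.
\end{lem}

\begin{proof}
The set $N$ is faithful. The group $Y_N$ is normalized by $y_a$, $y_b$ and $y_{c'}$, hence by $y(a,b)$.
\end{proof}

\subsection{A finite relative presentation}\label{cost}
Let $\omega$ be the unit vector that is a positive multiple of the sum of the fundamental coweights of $\Delta\setminus I$. It is orthogonal to $\Phi_I$ and positive on $\Sigma$. Write $\ell^\perp$ for the component of a vector $\ell$ orthogonal to $\omega$, and put
\[
h(\ell)=\ip\ell\omega+\tfrac12|\ell^\perp|^2,\qquad\text{so that}\qquad \nabla h(\ell)=\omega+\ell^\perp .
\]
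Note that $\ip{\nabla h(\ell)}\omega=1$, and that $\ip\alpha\ell=\ip\alpha{\nabla h(\ell)}$ for Levi roots $\alpha$. For $\gamma\in\Sigma$ put $p_\gamma=\gamma/\ip\gamma\omega$, and let $\kappa=\max_\gamma|p_\gamma|$.

Fix a large integer $C$ and put $|m|=\deg(m)/C$. A letter $(\gamma,m)$ \emph{lies under} $\ell$ \emph{up to} $\varepsilon$ if $|m|\leq\ip\gamma\ell+\varepsilon$. We omit ``up to $\varepsilon$'' when $\varepsilon=0$. Consider a letter, or a pair of letters, with at least one root in $\Sigma$. Its \emph{cost} is the minimum of $h$ over the points under which it lies. The function $h$ is proper and bounded below on $\{\ell:\ip\gamma\ell\geq0\}$ for $\gamma\in\Sigma$. So the minimum exists, and only finitely many letters and pairs have cost below a given bound. At a minimizing point, $\nabla h$ is a non-negative combination of those roots for which the defining inequality is an equality.

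We need two elementary observations.

\smallskip
\noindent\textbf{(D)} \emph{Let $p$ lie outside the closed cone spanned by the roots of a letter or pair. There is an $\eta>0$, depending only on $p$ and the roots, with the following property. If the letter or pair lies under $\ell$ up to $\eta$, and $|\nabla h(\ell)-p|<\eta$, then its cost is less than $h(\ell)-\eta$.}

Indeed, some vector is positive on the roots and negative on $p$. Move $\ell$ a small fixed distance along that vector.

\smallskip
\noindent\textbf{(F)} \emph{Let $\nu=\rho_0+\sum_{i\geq1}n_i\rho_i$ with fixed positive integers $n_i$. Suppose that $\ip{\rho_i}\ell\geq-\varepsilon$ for all $i\geq0$ and that $|m|\leq\ip\nu\ell+\varepsilon$. Then $m=m_0\prod m_i^{n_i}$, where each $(\rho_i,m_i)$ lies under $\ell$ up to $O(\varepsilon+1/C)$.}

To see this, extract in turn powers $m_i^{n_i}$ of the largest possible degree subject to $|m_i|\leq\max(0,\ip{\rho_i}\ell)$. Either each bound is met to within $1/C$, or the remaining monomial has bounded degree.

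\smallskip
Let $\ip p\omega=1$. A positive system is \emph{adapted} to $p$ if it contains $\Sigma$ and its Levi roots are non-negative on $p$. Such a system is conjugate to the standard one under the Weyl group of $\Phi_I$. Any two non-opposite Levi roots that are non-negative on $p$ lie in a common adapted system. The next lemma is where $d(I)\geq2$ is used.

\begin{lem}\label{three}
If $p$ is a non-negative combination of roots of a system adapted to $p$, then its expression in the simple roots of that system involves at least three of them.
\end{lem}

\begin{proof}
We may assume that the system is the standard one. The support of $p$ contains some $\beta\notin I$. Together with the adjacent components of $I$, the node $\beta$ forms a connected diagram with at least three nodes. If the support had at most two elements, some $\alpha\in I$ outside the support would be adjacent to it. Then $\ip\alpha p<0$, which is impossible.
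\end{proof}

Let $c=(\gamma,m)$ with $\gamma\in\Sigma$. Its cost is attained on the line $p_\gamma+\mathbb R\omega$, along which $\nabla h=p_\gamma$. Let $\ell_c$ be the point of this line at which $h=\max(C,\operatorname{cost}c)$. By Lemmas \ref{three} and \ref{other}, $\gamma$ splits with respect to a system adapted to $p_\gamma$. Using (F), choose a splitting $a,b$ of $c$ that lies under $\ell_c$ up to $O(1/C)$. We call it the \emph{chosen splitting}. If $\operatorname{cost}c>C$, then by (D) each of $a,b,c'$ is a Levi letter or has smaller cost than $c$.

Fix $\lambda>\kappa+2$. All letters with root in $\Sigma$ are \emph{allowed}, and a Levi letter $(\alpha,m)$ is allowed if $|m|\leq\lambda|\alpha|$. For large $C$, the Levi letters in chosen splittings satisfy $|m|\leq(\kappa+1)|\alpha|$, so they are allowed.

Let $F$ be free on symbols $y_c$, one for each letter $c$ with root in $\Sigma$ and cost at most $C$. In $E_I(A)*F$, put $y_c=x_c$ for Levi letters. For all remaining letters define $y_c=y(a,b)$ recursively, using the chosen splitting. Let $\Gamma_C$ be the quotient of $E_I(A)*F$ by the finitely many commutator formulae which say that all pairs of allowed letters of cost at most $C+1$ hold. There is an obvious map $\pi\colon\Gamma_C\to\cP_I(A)$.

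If $\operatorname{cost}c\leq C$, then the chosen splitting has cost at most $C+O(1/C)$. So for large $C$, the equation $y_c=y(a,b)$ is valid in $\Gamma_C$ for \emph{every} chosen splitting.

\begin{pps}\label{key}
If $\lambda$ is large in terms of $\Phi$, and $C$ is large in terms of $\Phi$, $\lambda$ and $n$, then every pair of allowed letters with non-opposite roots holds in $\Gamma_C$.
\end{pps}

\subsection{A minimal counterexample}\label{minimal}
Suppose that Proposition \ref{key} fails for arbitrarily large $C$. Pairs of Levi letters always hold. For each such $C$, choose a failing pair of least cost and a point $\ell$ at which this cost is attained. Then $h(\ell)>C+1$.

The gradient $\nabla h(\ell)$ is bounded. Indeed, either it has norm at most $\kappa$, or the pair consists of a Levi letter $(\alpha_0,m)$ and a letter with root $\gamma\in\Sigma$, and $\nabla h(\ell)=s\alpha_0+p_\gamma$ with $s>0$. In the second case $\ip{\alpha_0}{\nabla h(\ell)}=|m|\leq\lambda|\alpha_0|$, so $s|\alpha_0|\leq\lambda+\kappa$.

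Pass to a sequence $C\to\infty$ along which the two roots are constant and $\nabla h(\ell)$ converges to some $p$. Then $p$ lies in the cone of the two roots. Moreover $\ip\gamma\ell\to\infty$ for $\gamma\in\Sigma$, and $\ip\alpha\ell\to\ip\alpha p$ for Levi roots $\alpha$.

From here to the end of Section \ref{rank3}, a letter means a sequence of letters with constant root, indexed by $C$. Assertions are meant for all large $C$. A letter is \emph{admissible} if it lies under $\ell$ up to $o(1)$. In particular, its root is in $\Sigma$ or is a Levi root that is non-negative on $p$. The failing pair is admissible. Admissibility is preserved by forming $ia+jb$ and by multiplying the monomial by a variable, and (F) provides admissible factorizations. \emph{All letters below are admissible.}

Distinct roots make an angle of at least $45^\circ$. So for large $\lambda$ the bound on $s$ gives $\ip\alpha p<\lambda|\alpha|$ for all Levi roots $\alpha$, except that possibly $\ip{\alpha_0}p=\lambda|\alpha_0|$. We call this exception the \emph{extreme case} and dispose of it after Lemma \ref{last}. Outside it, all admissible letters are allowed.

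A pair of roots, or of letters, is \emph{critical} if its closed cone contains $p$. It is \emph{crossing} if the roots are independent and $p$ is interior to their cone. By (D) and minimality,
\begin{equation}\label{noncrit}
\text{every non-critical pair holds.}
\end{equation}

Call a closed subsystem $\Phi'\subseteq\Phi$ of rank three \emph{suitable} if $p$ is a positive combination of all three simple roots of $\Phi'^+=\Phi'\cap\Phi^+$, where $\Phi^+$ is some system adapted to $p$.

\begin{lem}\label{last}
Let $\Phi'$ be suitable. Suppose that all pairs with roots in $\Phi'^+$ hold, except possibly the crossing pairs in one plane $\Pi$. Then these hold as well.
\end{lem}

\begin{proof}
We induct on the angle of a crossing pair $\{c,d\}$ in $\Pi$. As $p\in\Pi$, this plane is not spanned by simple roots of $\Phi'$. By Lemma \ref{other} and (F), one of the two letters, say $c$, has a splitting $a,b$ in another plane. The pair $\{a,b\}$ holds, so $y_c=y(a,b)$. In Lemma \ref{outside}, the letters of $N$ with root in $\Pi$ have the form $jc+kd$ with $k\geq1$. So every pair required there either is not contained in $\Pi$ or has a smaller angle.
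\end{proof}

\emph{The extreme case.} Here $p=s\alpha_0+p_\gamma$ with $s|\alpha_0|\geq\lambda-\kappa$. For large $\lambda$, the direction of $p$ is close to that of $\alpha_0$ but different from it. Hence $p$ lies on no root line, and the plane $\Pi$ of the failing pair is the only plane through $p$ spanned by roots. Choose an adapted system containing the pair. By Lemma \ref{three}, $\Pi$ is not spanned by simple roots, so the proof of Lemma \ref{last} can be run in $\Phi$. The only letters with root in $\Pi$ that it uses are combinations of the two given letters. In particular, the given letter is the only one with root $\alpha_0$. So all letters used are allowed, \eqref{noncrit} applies to them, and the pair holds. This excludes the extreme case.

\smallskip
If $p$ is a positive multiple of a root $\gamma$, then the pairs required in Lemma \ref{outside} for a splitting of a letter $c$ with root $\gamma$ are all non-critical. Therefore
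\begin{equation}\label{good}
\begin{gathered}
\text{with the lift $y(a,b)$ of $x_c$, the pair $\{c,d\}$ holds}\\
\text{whenever the root of $d$ is outside the plane of $a,b$.}
\end{gathered}
\end{equation}

The following statement is proved in Section \ref{rank3}.

\begin{pps}\label{local}
Let $\Phi'$ be suitable. If $p$ is not a multiple of a root of $\Phi'$, then all pairs with roots in $\Phi'^+$ hold. If $p$ is a positive multiple of $\gamma\in\Phi'^+$, the same is true after replacing the lifts $y_c$ of the letters with root $\gamma$ by certain lifts $y_c^*$.
\end{pps}

\begin{proof}[Proof of Proposition \ref{key}]
Suppose first that $p$ is on no root line. Then the failing pair is crossing. Choose an adapted system that contains it. By Lemmas \ref{three} and \ref{other}, one of its roots splits in a second plane. The roots in the span of the two planes form a suitable subsystem, and Proposition \ref{local} shows that the pair holds.

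Now let $p=p_\gamma$, and let $c$ be a letter with root $\gamma$. Fix an adapted system. By Lemmas \ref{three} and \ref{other}, $\gamma$ splits in at least two planes, and any two such planes span a suitable subsystem $\Phi'$. By Proposition \ref{local}, $y(a,b)=y_c^*$ for every splitting $a,b$ of $c$ in $\Phi'^+$. So $y(a,b)$ is the same for all splittings of $c$ in the given adapted system.

It does not depend on the adapted system either. A splitting contains at most one Levi root, so two splittings lie in a common adapted system unless their Levi roots are opposite. In that event, first replace one of them by a splitting in another plane.

The chosen splitting of $c$ is admissible, because $\ell_c=\ell-s\omega+o(1)$ with $s\geq0$. Hence $y_c=y(a,b)=y_c^*$ for all splittings and all $\Phi'$ as above. If the failing pair is crossing, or if both its roots equal $\gamma$, then it lies in such a $\Phi'^+$ and so it holds. Otherwise it has the form $\{c,d\}$, where the root of $d$ is not $\gamma$. That root lies outside one of two planes in which $\gamma$ splits, and the pair holds by \eqref{good}. In every case we have a contradiction.
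\end{proof}

\subsection{Proof of Proposition \ref{local}}\label{rank3}
If $p$ is on no root line of $\Phi'$ and lies in at most one plane spanned by roots of $\Phi'$, then Lemma \ref{last} applies at once. This covers all reducible $\Phi'$. It remains to treat finitely many directions $p$ in types $A_3$, $B_3$ and $C_3$.

We write $ijk$ for the root $i\alpha_1+j\alpha_2+k\alpha_3$, where $\alpha_2$ is the middle node. In types $B_3$ and $C_3$ we take $\alpha_1=e_1-e_2$, $\alpha_2=e_2-e_3$, and $\alpha_3=e_3$ or $2e_3$ respectively. The positive roots are
\begin{align*}
B_3&:\ 100,\ 010,\ 001,\ 110,\ 011,\ 012,\ 111,\ 112,\ 122,\\
C_3&:\ 100,\ 010,\ 001,\ 110,\ 011,\ 021,\ 111,\ 121,\ 221.
\end{align*}
The long roots of $B_3$ form a closed subsystem of type $A_3$ with base $010,100,012$. The arguments for $A_3$ below do not depend on those for $B_3$. We use three tools.

\smallskip
\noindent\textbf{Conjugation.} Suppose that two products of group elements commute, and that each factor of the first commutes with each factor of the second, apart from one pair. Then that pair commutes too. If there are two exceptional pairs, then one of them commutes if and only if the other does. The same is true modulo a subgroup normalized by all the factors. We apply this to the conjugates of two commuting lifts by a third.

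\smallskip
\noindent\textbf{Shifting.} Let $Q(u,v)$ be an assertion, or a group element, that depends on the monomials $u,v$ of two letters with fixed roots. Let $i\in\{1,2\}$. Suppose that $Q(uz,v)$ is equivalent, or equal, to $Q(u,z^iv)$ for every variable $z$. Then $Q(u,v)$ depends only on $u^iv$.

Indeed, two factorizations of $u^iv$ are joined by such moves, with all degrees between the given ones up to a bounded error. The number of moves may grow with $C$. This is harmless: if some move failed for infinitely many $C$, the failing moves would form an admissible sequence.

\smallskip
\noindent\textbf{The basic identity.} The lifts of $(100,r)$ and $(001,t)$ commute. Conjugate the lift of $(010,s)$ by them in both orders, and cancel the first factor. Write $[ijk]$ for the lift of $(ijk,r^is^jt^k)$ or its inverse. We obtain
\begin{equation}\label{J}
\begin{aligned}
A_3:&&[110][011][111]&=[011][110][111],\\
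B_3:&&[110][011][122][111][012][112]&=[011][012][110][111][112],\\
C_3:&&[110][011][111][021][121][221]&=[011][021][110][111][221].
\end{aligned}
\end{equation}
Apart from pairs of simple roots, the left side uses only the commutator formulae for $100$ with $011$, $012$ and $021$. The right side uses only the formula for $001$ with $110$. The last factors on the two sides carry the same exponent, as one sees in $\cP_I(A)$.

\subsubsection*{Case 1 -- $p$ is not on a root line of $\Phi'$}
In type $A_3$, the only relevant direction that lies in two root planes is $121$. In types $B_3$ and $C_3$, the root planes are $p_i=0$, $p_i=\pm p_j$ and $p_1\pm p_2\pm p_3=0$. Intersecting them, and using that $p$ is interior to the positive cone, leaves the directions
\[
(1,1,\pm1),\quad(2,1,\pm1),\quad(1,2,\pm1),\quad(1,1,2),\quad(2,-1,1).
\]
Several of these are immediate from Lemma \ref{last}.
\begin{itemize}
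\item For $(2,-1,1)$, all crossing pairs lie in one plane.
\item For $(2,1,\pm1)$ and $(1,2,\pm1)$ in $B_3$, there are two planes, and one of them contains only long roots. The long subsystem is suitable, so its pairs hold by the case $A_3$.
\item Suppose that the type is $C_3$ and all $p_i$ are positive. Let $\{i,j,k\}=\{1,2,3\}$ with $j<k$. The pairs $(2e_i,e_j+e_k)$ hold by Lemma \ref{outside}, applied to the splitting of $e_j+e_k$ into $e_j-e_k$ and $2e_k$; here $N$ is a single letter. The other crossing pairs lie in one plane.
\end{itemize}
The remaining directions and their crossing pairs are as follows. Semicolons separate planes.
\[
\begin{array}{clll}
1&A_3&121&(110,011);\ (010,111)\\
2&B_3&(1,1,-1)&(110,011);\ (010,111)\\
3&B_3&(1,1,1)&(111,012);\ (011,112);\ (001,122)\\
4&C_3&(1,2,-1)&(110,021);\ (010,121),(010,111)\\
5&C_3&(1,1,-1)&(110,021);\ (010,221)\\
6&B_3&(1,1,2)&(112,012),(100,012);\ (001,122)\\
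7&C_3&(2,1,-1)&(110,121),(110,011);\ (010,221)
\end{array}
\]

\emph{Rows 1--5.} Let $Q(u,v)$ and $Q'(u,v)$ assert that the lifts commute for the first and the second pair of the row, with monomials $u,v$. Conjugate the following commuting letters by $(100,r)$:
\[
\begin{array}{ll}
(010,s),\ (011,v)&\text{in rows 1 and 2},\\
(011,s),\ (012,v)&\text{in row 3},\\
(010,s),\ (021,v)&\text{in rows 4 and 5}.
\end{array}
\]
Among the resulting factors, only the pairs of $Q$ and $Q'$ are critical, and all others commute. Therefore
\[
Q(rs,v)\iff Q'(s,r^iv),
\]
where $i=2$ in row 5 and $i=1$ otherwise. It follows that
\[
Q(zrs,v)\iff Q'(s,z^ir^iv)\iff Q(rs,z^iv).
\]
By (F) and shifting, $Q(u,v)$ depends only on $u^iv$.

Now cancel the last factors in \eqref{J} and bring the left side into the order of the right side. The pair of $Q$ has to be interchanged exactly once, and no other critical pair occurs. So its commutator is a power of $[122]$ in type $B_3$, a power of $[121]$ in type $C_3$, and trivial in type $A_3$. Applying $\pi$ shows that it is trivial in all types. This proves $Q(rs,st)$ in rows 1 and 2, $Q(rst,st^2)$ in row 3, and $Q(rs,s^2t)$ in rows 4 and 5.

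By (F), every product $u^iv$ has the corresponding form, namely $rs^2t$, $rs^2t^3$, $rs^3t$ or $r^2s^4t$. So $Q$ always holds, hence so does $Q'$, and Lemma \ref{last} finishes these rows.

\emph{Row 6.} Let $Q$ refer to $(112,012)$ and $Q'$ to $(001,122)$. Conjugating $(001,t)$ and $(012,v)$ by $(110,u)$ gives
\[
Q(ut^2,v)\iff Q'(t,uv).
\]
As before, $Q$ depends only on the product of its two monomials. Next conjugate $(110,u)$ and $(010,v)$ by $(001,t)$. The resulting factors have roots $110,111,112$ and $010,011,012$. All six commute with the lift of $(122,uvt^2)$. Modulo that lift, conjugation gives $Q(ut^2,vt^2)$, and applying $\pi$ removes the ambiguity. By (F), every product has the form $uvt^4$. So $Q$ and $Q'$ hold, and Lemma \ref{last} applies.

\emph{Row 7.} The pair $(110,121)$ holds by Lemma \ref{outside}, with $121$ split into $100$ and $021$; again $N$ is a single letter. The conjugation used in rows 4 and 5 then yields $(010,221)$, and Lemma \ref{last} applies.

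\subsubsection*{Case 2 -- $p$ is a multiple of $\gamma\in\Phi'^+$}
The root $\gamma$ has full support. The possibilities and their crossing pairs are:
\[
\begin{array}{lll}
A_3&111&(100,011);\ (110,001)\\
B_3&111&(100,011),(100,122);\ (110,001),(110,112)\\
B_3&112&(100,012);\ (110,001),(111,001)\\
B_3&122&(110,012);\ (010,112);\ (100,011),(111,011)\\
C_3&111&(100,011);\ (110,001),(221,001)\\
C_3&121&(110,011);\ (010,111);\ (100,021),(221,021)\\
C_3&221&(110,001),(110,111);\ (100,021),(100,121)
\end{array}
\]
In the second row, the pair $(100,122)$ holds by Case 1 for the long subsystem, in which $p$ has direction $121$. In the fourth row, $\gamma$ is the highest root of the long subsystem, and we take the lifts $y_c^*$ that the first row provides for that subsystem.

\emph{Step 1: construction of $y_c^*$.} We claim that
\begin{align*}
y\big((100,r),(011,st)\big)&=y\big((110,rs),(001,t)\big)&&\text{for }\gamma=111,\\
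y\big((100,r),(012,st^2)\big)&=y\big((110,rs),(001,t)\big)&&\text{for }\gamma=112,\\
y\big((100,r),(021,s^2t)\big)&=y\big((110,rs),(001,t)\big)&&\text{for }\gamma=221,\\
y\big((110,u),(011,st)\big)&=y\big((010,s),(111,ut)\big)&&\text{for }\gamma=121.
\end{align*}
For the first three claims, \eqref{J} is valid if the two occurrences of $[\gamma]$ are read as the two elements being compared. Cancel the last factors unless they are $[\gamma]$, and move the left occurrence of $[\gamma]$ to the right end using \eqref{good}. The other factors can be brought into the same order using only non-critical pairs. (For $\gamma=221$, the factors $[110]$ and $[111]$ are already in the same order on both sides.) So the two elements differ by a power of $[122]$ or $[121]$, and applying $\pi$ shows that they are equal.

For $\gamma=121$, conjugate the lift of $(001,t)$ by the commuting lifts of $(110,u)$ and $(010,s)$ in both orders. With the evident monomials, this gives
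\[
[111][221][011][121][021]=[011][021][111][121][221],
\]
where the two occurrences of $[121]$ are the elements being compared. Both can be moved to the right end by \eqref{good}. The other four factors commute with each other. The only critical pair among them is $(221,021)$, and it holds by Lemma \ref{outside}, with $021$ split into $010$ and $001$. This proves the last claim.

In each of the four equations, the right side is unchanged when a variable is moved between $r$ and $s$, or between $u$ and $t$. By (F) and shifting, the left side depends only on the letter $c$ that it lifts. Call it $y_c^*$, and use these lifts from now on. By (F), $y_c^*$ is also the value of every splitting of $c$ of the kind on the right side.

\emph{Step 2: pairs that involve $\gamma$.} A root other than $\gamma$ lies outside one of the two planes just used. So by \eqref{good}, all pairs with exactly one root equal to $\gamma$ hold.

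Let $c$ and $d$ both have root $\gamma$, and write $y_c^*=y(a,b)$ with a splitting as on the left side above. The letters $d+ia+jb$, $i,j\geq0$, form a faithful set. This set is $\{d\}$, except that for $\gamma=111$ in $B_3$ it also contains one letter with root $122$. The group it generates is normalized by $y_a$, $y_b$ and $y_{c'}$, hence by $y_c^*$. So $\{c,d\}$ holds.

\emph{Step 3: crossing pairs.} In every row but the last, the crossing pairs outside the last listed plane now hold. Indeed, each of them is either the pair $(100,122)$ or one of the splittings used to define $y_c^*$. Lemma \ref{last} finishes these rows.

Let $\gamma=221$. Let $Q$ and $Q'$ assert that the pairs $(110,111)$ and $(100,121)$ hold. Equivalently, they assert that these pairs commute modulo the group generated by the $y_c^*$, which is central in the group generated by all lifts for $\Phi'^+$. Conjugating $(100,r)$ and $(111,w)$ by $(010,s)$ gives
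\[
Q(rs,w)\iff Q'(r,sw).
\]
So $Q$ depends only on the product of its monomials.

The commutator of the lifts of $(010,s)$ and $(011,v)$ is a power of the lift of $(021,sv)$. Conjugate this relation by $(100,r)$. The resulting factors have roots $010,110$ and $011,111$. They centralize the group generated by the lifts of $(021,sv)$, $(121,rsv)$ and $(221,r^2sv)$, and $\pi$ is injective on that group. Working modulo it, we obtain $Q(rs,rv)$. By (F), every product has the form $r^2sv$, so $Q$ always holds. Hence the splitting $(110,001)$ holds as well, and Lemma \ref{last} applies. This proves Proposition \ref{local}. \qed

\subsection{Proof of Theorem \ref{A} for $d(I)\geq2$}\label{descent}
By Lemma \ref{fg}, we may write $R=A/(f_1,\dots,f_k)$. The group $\cL$ is generated by a finite symmetric subset $\cH_0$ of $\cH$ and finitely many elements $x_\alpha(r)$ with $\alpha\in\Phi_I$. Lift to $A$ these elements $r$ and the units $\alpha(g)$ for $g\in\cH_0$ and $\alpha\in\Phi_I$. Choose $\lambda$ and $C$ as in Proposition \ref{key}, with $C$ also large compared with the degrees of these lifts and of the $f_i$.

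By Proposition \ref{key}, the $y_c$ with root in $\Sigma$ generate a copy of $\cU_I(A)$ in $\Gamma_C$, and this copy is normalized by the allowed Levi letters. Let $\Gamma$ be the quotient of $\cL*F$ by the relators of $\Gamma_C$, read over $R$. We obtain a homomorphism $\iota\colon\cU_I(A)\to\Gamma$ that is equivariant for the allowed Levi letters. Add to $\Gamma$ the finitely many relators $\iota(x_\gamma(f_im))$, where $(\gamma,m)$ has cost at most $C$.

We claim that $\iota(x_\gamma(f_im))=1$ for every letter $c=(\gamma,m)$ with $\gamma\in\Sigma$, and we induct on the cost. Take the commutator formula for the chosen splitting of $c$, and multiply one of its two arguments by $f_i$. In type $B_2$, take the argument of the long root. The formula is linear in that argument, so each factor on its right side has its argument multiplied by $f_i$. The modified root element is trivial in $\Gamma$. This holds by induction if its root is in $\Sigma$, and because $f_i=0$ in $R$ if it is a Levi root. The factor belonging to $c'$ is trivial by induction. Hence so is the factor belonging to $c$.

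Thus $\iota$ factors through $\cU$, and $\pi$ maps its image $Y$ isomorphically onto $\cU$. The group $Y$ is normalized by the allowed Levi letters, hence by the finitely many $x_\alpha(r)$ chosen above.

It remains to deal with $\cH_0$. Let $L_0\leq\cL$ be generated by the Levi letters with $|m|\leq(\kappa+1)|\alpha|$. By the recursive definition of the $y_c$, the group $Y$ is generated by the $L_0$-conjugates of the basis of $F$. For $g\in\cH_0$, the group $gL_0g^{-1}$ lies in the group generated by the allowed Levi letters, so it normalizes $Y$. Add finitely many relators, valid in $\cP$, that express $gyg^{-1}$ as an element of $Y$ for each $g\in\cH_0$ and each basis element $y$ of $F$. Then $\cL$ normalizes $Y$. So $\Gamma=Y\cL$ is a cover on which $\pi$ is injective. Together with Sections \ref{nec} and \ref{torus}, this proves Theorem \ref{A}. \qed

\begin{proof}[Proof of Corollary \ref{B}]
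The extended Levi factors are retracts of $\cP$ \cite[Proposition 3.4]{SR18}, which gives one implication. Conversely, suppose that they are finitely presented. They retract onto $\cL$, so (i) holds. Proposition \ref{d0} gives (ii), and (iii) holds by hypothesis. Finally, (a) implies that $\Bz(R)$ is finitely generated, by Lemma \ref{fg} and the retraction of $\cP_\varnothing(R)$ onto $\X_\beta\rtimes\cH$.
\end{proof}

\section{Proof of Theorem \ref{C}}\label{arith}

Let $\mathbf L_I$ be the Levi subgroup of $\mathbf P_I$. Its derived group is the product of the universal groups $\mathbf G_j$ that belong to the components of $I$. By Behr's theorem \cite{Behr}, $\mathbf L_I(\OS)$ is finitely presented if and only if $|S|\operatorname{rk}\mathbf G_j\geq3$ for all $j$. If this fails, then $\mu|S|<3$, and $\mathbf P_I(\OS)$ is not finitely presented because it retracts onto $\mathbf L_I(\OS)$.

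Suppose that it holds. Then each $\mathbf G_j(\OS)$ is generated by root elements. This is \cite{BMS,Mat} in rank at least two, and \cite{Vas} in rank one, where $|S|\geq3$. So $\mathbf P_I(\OS)=\cP_I(\OS)$, and condition (i) of Theorem \ref{A} is satisfied. By \cite{Bux}, $\Bz(\OS)$ is finitely presented if and only if $|S|\geq3$. If $d(I)=0$, then (ii) is therefore equivalent to $\mu|S|\geq3$. If $d(I)\geq1$, then $\mu|S|\geq3$ is already known, and we only need to check (iii). When $d(I)=1$, some component of $I$ has rank one, so $|S|\geq3$ and (iii) holds. \qed

\section{Concluding remarks}\label{remarks}

\subsection{}
Corollary \ref{B} applies to the parabolic of type $G_2$ over $\F_5[t,t^{-1}]$ proposed as a test case in \cite[Section 6.3]{SR18}. Theorem \ref{C} answers the question of \cite[Section 6.5]{SR18} in all types and all characteristics. The isogeny argument of \cite[Section 5]{SR18} transfers it to parabolics of split reductive groups.

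\subsection{}
If $d(I)=1$, the extended Levi factor is $\cL_I(R)$ itself. By Theorem \ref{A}, it fails to detect finite presentability exactly when it is finitely presented and $\Bz(R)$ is not finitely generated. We have not determined whether this can happen. Thus the criterion of \cite{SR18}, read literally for all rings, remains undecided in this one case. What is left is a question about Levi factors alone. In type $A_2$ it concerns the group $\mathrm{GE}_2(R)$ generated by the elementary and the invertible diagonal $2\times2$ matrices.

\begin{qst}
If $\mathrm{GE}_2(R)$ is finitely presented, must $R$ be a finitely generated $\Z[R^\times]$-module?
\end{qst}

\end{document}
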